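\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\skp}[1]{\langle #1\rangle}

\begin{document}

\title[Inscribed polytopes with a given number of facets]{On the volume of polytopes with a given number of facets inside the Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest fraction of the volume of the Euclidean ball in $\R^n$ that can be filled by a polytope with $N$ facets contained in it is $\exp(-(1+o(1))N^{-2/(n-1)}\log n)$ when $n$ and $N^{1/n}$ tend to infinity. In particular, the number of facets needed to fill half of the ball is $((1+o(1))\log_2 n)^{(n-1)/2}$. The same formula holds for the surface area. We also find, up to absolute constants, the optimal deficit of the volume radius for every $n\geq 2$ and $N\geq n+1$, and we prove an estimate for all the intrinsic volumes.
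\end{abstract}
\maketitle

\section{Introduction}\label{SEC intro}

A classical problem in convex geometry asks how much volume has to be lost when a convex body is replaced by a polytope with a given number of vertices or facets. The basic case is that of the Euclidean unit ball $B_2^n$. For large $N$ the relative error decays like $N^{-2/(n-1)}$. The difficulty is to find the dependence on the dimension, which changes with the type of faces that are counted and with the position of the polytope (see the survey \cite{PSW}).

Two cases have been understood for a long time. For inscribed polytopes with $N$ vertices and for circumscribed polytopes with $N$ facets, the optimal relative error is of the order $nN^{-2/(n-1)}$ when $N$ is large (see \cite{GRS}, \cite{Gr} and \cite{PSW}). In \cite{LSW}, Ludwig, Sch\"utt and Werner considered polytopes in arbitrary position and proved a lower bound of the order $N^{-2/(n-1)}$ for the relative volume of the symmetric difference when the number of facets is prescribed. Kur \cite{Ku} showed that this order is attained as soon as $N\geq 10^n$.

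Less is known about polytopes with $N$ facets that are \emph{contained} in the ball. Taking up a question of Gruber, Hoehner, Sch\"utt and Werner obtained in \cite{HSW1} and \cite{HSW2} estimates for polytopes with a prescribed number of $k$-dimensional faces. More recently, Milo \cite{Mi} proved that the mean width of a polytope $P\subseteq B_2^n$ with $N$ facets satisfies
\begin{equation}\label{EQU Milo}
1-w(P)\geq \frac{c}{n}N^{-\frac{2}{n-1}}\qquad\text{and, if } N\leq e^n,\qquad 1-w(P)\geq\frac{c}{\log^2(eN/n)}.
\end{equation}
By Urysohn's inequality, the same bounds hold for the volume radius. As far as we know, for large $N$ no lower bound of an order bigger than $N^{-2/(n-1)}$ was available for the relative loss of volume. Thus, the known estimates did not separate inscribed polytopes from arbitrary ones, and did not decide whether $C^n$ facets are enough to fill half of the ball.

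We will solve this problem, including the value of the constant in high dimensions. Let $V_j$ be the $j$-th intrinsic volume, so that $V_n$ is the volume and $2V_{n-1}$ is the surface area, and put
$$
v_j(n,N)=\sup\left\{\frac{V_j(P)}{V_j(B_2^n)}\,:\,P\subseteq B_2^n\text{ is a polytope with at most $N$ facets}\right\}.
$$
Our main result, proved in Section \ref{SEC many}, is the following:

\begin{thrm}\label{THM sharp}
Let $n\to\infty$ and let $N=N(n)$ satisfy $N^{1/n}\to\infty$. Then
$$
v_j(n,N)=\exp\left(-(1+o(1))\,N^{-\frac{2}{n-1}}\log n\right)
$$
for $j=n$, for $j=n-1$ and, more generally, whenever $0\leq n-j\leq n^{o(1)}$.
\end{thrm}

Hence, for large $N$, the optimal relative error is $(1+o(1))N^{-2/(n-1)}\log n$. As consequences we will find the number of facets needed to fill a given fraction of the ball, which is superexponential, and the smallest mean width of a circumscribed polytope with $N$ vertices.

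The logarithm is related to coverings. A polytope with the origin in its interior lies in $B_2^n$ exactly when the caps cut off by its facets cover the sphere, and our examples come from the economical coverings of B\"or\"oczky and Wintsche \cite{BW}. In the opposite direction, the theorem of Coxeter, Few and Rogers \cite{CFR}, which says that coverings of $\R^n$ by equal balls have density at least $cn$, suggests the size of the loss. However, it does not bound it: our caps may have different radii, and multiplying $N$ by $e^{o(n)}$ does not change the formula in Theorem \ref{THM sharp}. Instead, we will express the volume by means of a product with one factor for each dimension of the faces. The faces of codimension $k$ turn out to cost a fraction of about $N^{-2/(n-1)}/k$ of the volume, and $\log n$ appears as a harmonic sum.

For fewer facets the logarithm of the dimension is replaced by that of
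\begin{equation}\label{EQU ell}
\ell=\min\left\{n,\log\frac{eN}{n}\right\}.
\end{equation}
We write $a\sim b$ when the ratio $a/b$ lies between two positive absolute constants. In Section \ref{SEC few} we will obtain the right order in the whole range of the parameters:

\begin{thrm}\label{THM order}
For every $n\geq2$, every $N\geq n+1$ and $j\in\{n-1,n\}$,
$$
1-v_j(n,N)^{1/j}\sim\frac{\log(2\ell)}{\ell}\,N^{-\frac{2}{n-1}}.
$$
\end{thrm}

The lower bound is a particular case of the next estimate, which is proved in Section \ref{SEC intrinsic}.

\begin{thrm}\label{THM intrinsic}
There exists an absolute constant $c>0$ such that for every $n\geq2$, $N\geq n+1$ and $1\leq j\leq n$,
$$
\log\frac{1}{v_j(n,N)}\geq c\,\frac{n}{\ell}\,N^{-\frac{2}{n-1}}\log\left(1+\frac{j}{n-j+2n/\ell}\right).
$$
\end{thrm}

Two ideas from \cite{Mi} are used in the proofs. One is the comparison between the uniform and the Gaussian measure on a polytope in Lemma \ref{LEM inertia}. The other is to reach a contradiction by showing that most directions lie near a subspace spanned by few facet normals. In \cite{Mi} they were applied to the uniform measure on the sphere; here we work with the faces of every dimension.

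\section{Preliminaries and Notation}\label{SEC prelim}

Throughout, $n\geq 2$ and polytopes in $\R^n$ have non-empty interior. We write $|\cdot|$ for the Euclidean norm and also for the volume of a set in its own dimension, $\kappa_n=|B_2^n|$, $\HH^k$ for the Hausdorff measure, and $\sigma$ for the uniform probability measure on $S^{n-1}$. The support function of $K$ is $h_K$, its mean width is $w(K)=\int h_K\,d\sigma$ and, if the origin is an interior point, $\|\cdot\|_K$ is its gauge. Absolute positive constants are denoted by $c,C,C_0,\dots$, and $c$, $C$ need not be the same at each occurrence. We will always write
$$
r=N^{-\frac{1}{n-1}},\qquad a_j=a_j(P)=\frac{V_j(P)}{V_j(B_2^n)}.
$$
In particular, $a_0=1$ and $a_1=w(P)$. Alexandrov's inequalities (see \cite{Sch}), integration in polar coordinates and Jensen's inequality give, for $1\leq j\leq n$ and $0\in\operatorname{int}P$,
\begin{equation}\label{EQU Alexandrov}
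a_j^{1/j}\geq a_n^{1/n}\geq\left(\int_{S^{n-1}}\|\theta\|_P\,d\sigma(\theta)\right)^{-1}.
\end{equation}

Let $F$ be a face of $P$ of dimension $n-k$, $1\leq k\leq n$. Its normal cone $C_F$ is a pointed $k$-dimensional cone, generated by the outer unit normals of the facets that contain $F$. We denote by $o_F$ the point of the affine hull of $F$ closest to the origin; it belongs to the span of $C_F$. On the pairs $(p,u)$ with $p\in F$ and $u\in C_F\cap S^{n-1}$ we consider the normalized support measure
$$
\Theta_k=\frac{1}{k\binom nk\kappa_n}\sum_{\dim F=n-k}\HH^{n-k}|_F\otimes\HH^{k-1}|_{C_F\cap S^{n-1}}.
$$
By the formula for intrinsic volumes in terms of external angles (see \cite[Chapter 4]{Sch}), its total mass is $a_{n-k}$. To such a pair we associate
$$
h=\skp{p,u}=\skp{o_F,u}=h_P(u),\qquad g=|o_F-hu|.
$$

The following identity is a form of the classical integration by parts for area measures. We include its short proof.

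\begin{lem}\label{LEM parts}
For $2\leq k\leq n$ and every polynomial $\chi$,
\begin{equation}\label{EQU parts}
\int\chi(h)\,d\Theta_{k-1}=\int\left(h\chi(h)-\frac{g^2\chi'(h)}{k-1}\right)d\Theta_k.
\end{equation}
Moreover, for $1\leq k\leq n$ we have Minkowski's formula
\begin{equation}\label{EQU Minkowski}
a_{n-k+1}=\int h\,d\Theta_k.
\end{equation}
\end{lem}

\begin{proof}
Fix a face $F$ of dimension $n-k$. On the unit sphere of the span of $C_F$, the function $h=\skp{o_F,\cdot}$ has gradient $o_F-hu$ and Laplacian $-(k-1)h$. The facets of $C_F$ are the cones $C_G$, where $G\supset F$ is a face of dimension $n-k+1$. If $\nu_{F,G}$ is the outer unit normal of $G$ at $F$, taken parallel to $G$, then the outer unit normal of $C_F$ at $C_G$ is $-\nu_{F,G}$. The divergence theorem for the field $\chi(h)\nabla h$ gives
\begin{multline*}
\int_{C_F\cap S^{n-1}}\big((k-1)h\chi(h)-g^2\chi'(h)\big)\,d\HH^{k-1}\\
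=\sum_{G\supset F}\skp{o_F,\nu_{F,G}}\int_{C_G\cap S^{n-1}}\chi(h_P)\,d\HH^{k-2}.
\end{multline*}
We multiply by $|F|$, sum over $F$ and use that $\sum_{F\subset G}|F|\skp{o_F,\nu_{F,G}}=(n-k+1)|G|$. Since $k\binom nk=(n-k+1)\binom{n}{k-1}$, this is \eqref{EQU parts}. Taking $\chi=1$ we obtain \eqref{EQU Minkowski} for $k\geq2$. For $k=1$ it is the formula for the volume of $P$ as a sum of signed pyramids.
\end{proof}

We will also need the fact that $\Theta_k$ cannot concentrate near a set of small volume.

\begin{lem}\label{LEM spread}
Let $D\subseteq\R^n$ be compact and star-shaped with respect to the origin. Then, for $1\leq k\leq n$,
$$
\Theta_k\{(p,u):[p,u]\subseteq D\}\leq(n+1)\frac{|D|}{\kappa_n}.
$$
\end{lem}

\begin{proof}
Call this set of pairs $\mathcal A$, and let $0<s<1$ and $T=s/(1-s)$. The sets $\operatorname{relint}F+C_F$ are pairwise disjoint. By polar coordinates in each $C_F$, the points $p+tu$ with $(p,u)\in\mathcal A$ and $0<t\leq T$ fill a set of volume $T^k\binom nk\kappa_n\Theta_k(\mathcal A)$. All of them belong to $(1+T)D$. Therefore
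$$
\binom nks^k(1-s)^{n-k}\,\Theta_k(\mathcal A)\leq\frac{|D|}{\kappa_n},
$$
and it remains to integrate over $s\in(0,1)$.
\end{proof}

Finally, let $\omega(s)$ be the $\sigma$-measure of a cap of angular radius $\arcsin s$, that is,
$$
\omega(s)=\frac{(n-1)\kappa_{n-1}}{n\kappa_n}\int_0^s\frac{t^{n-2}}{\sqrt{1-t^2}}\,dt.
$$
Since $\kappa_n\leq2\kappa_{n-1}$, for $0<s<1$ and $0<\lambda\leq1$ we have
\begin{equation}\label{EQU caps}
\omega(s)\geq\frac{s^{n-1}}{2n},\qquad\omega(\lambda s)\leq\lambda^{n-1}\omega(s).
\end{equation}

\begin{thrm}[\cite{BW}]\label{THM BW}
For every $0<s<1$, the sphere $S^{n-1}$ can be covered by at most $\vartheta_n/\omega(s)$ caps of angular radius $\arcsin s$, where $\vartheta_n=400\,n\log n$.
\end{thrm}

This is proved in \cite{BW} for $n\geq4$. For $n\leq3$ a maximal separated set gives a covering of density at most $4$.

\section{Polytopes with many facets}\label{SEC many}

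This section is devoted to Theorem \ref{THM sharp} and its consequences. We start with a lemma which, for the Gaussian weight and up to the value of the constants, appears in \cite[Section 3]{Mi}. We follow the proof given there, keeping track of the leading term.

\begin{lem}\label{LEM inertia}
Let $k\geq2$, $0\leq b\leq k$, and let $Z\subseteq\R^{k-1}$ be a polytope whose vertices have norm at least $\rho>0$. Let $\mu$ be the probability measure on $Z$ with density proportional to $(1+|z|^2)^{-b}$. Then
$$
\int|z|^2\,d\mu(z)\geq\frac{\rho^2}{(k+1)(1+C_0\rho^2)}.
$$
\end{lem}

\begin{proof}
Let $\mu_t$ be the probability measure on $Z$ with density proportional to $e^{-t|z|^2}$, and put $\Phi(t)=\int|z|^2d\mu_t$. The mean of $|z|^2$ over a simplex with vertices $z_1,\dots,z_k$ equals
$$
\frac{\sum_i|z_i|^2+|\sum_iz_i|^2}{k(k+1)}.
$$
Triangulating $Z$ without new vertices, we get $\Phi(0)\geq\rho^2/(k+1)$. Each $\mu_t$ is log-concave, so Borell's lemma \cite{Bo} gives $\int|z|^4d\mu_t\leq C_0\Phi(t)^2$. As $-\Phi'(t)$ is the variance of $|z|^2$ under $\mu_t$, it follows that $(1/\Phi)'\leq C_0$, and so
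$$
\frac1{\Phi(k)}\leq\frac{k+1}{\rho^2}+C_0k.
$$
The density of $\mu$ with respect to $\mu_k$ is a non-decreasing function of $|z|$. Hence $\int|z|^2d\mu\geq\Phi(k)$.
\end{proof}

The next proposition is the main step. Notice that it holds for every $N$.

\begin{prop}\label{PRO lower}
For every $0<\eps<\frac1{10}$ there exists $n_0(\eps)$ with the following property. If $n\geq n_0(\eps)$, $0\leq d\leq n^\eps$ and $P\subseteq B_2^n$ is a polytope with at most $N$ facets, then
$$
\log\frac1{a_{n-d}}\geq(1-9\eps)\frac{r^2}{1+C_0r^2}\log n.
$$
\end{prop}

\begin{proof}
If $z$ is the point of $P$ closest to the origin, then $P-z\subseteq B_2^n$. Thus, after a translation and a dilation by a factor arbitrarily close to $1$, we may suppose that $0\in\operatorname{int}P$, so that $0<h\leq1$. We may also suppose that
\begin{equation}\label{EQU assumption}
a_{n-d}\geq n^{-r^2}\geq\frac1n,
\end{equation}
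since otherwise there is nothing to prove.

For $d+1\leq k\leq n$ let $I_k=\int h^{k-d}d\Theta_k$. We denote by $\Pro^{(k)}$ the probability measure $I_k^{-1}h^{k-d}\,\Theta_k$ and by $\E^{(k)}$ the corresponding expectation. By \eqref{EQU Minkowski} we have $I_{d+1}=a_{n-d}$, and clearly $I_n\leq1$. Applying \eqref{EQU parts} with $\chi(h)=h^{k-1-d}$ we obtain, for $k\geq d+2$,
$$
I_{k-1}=I_k\left(1-\frac{k-1-d}{k-1}\,T_k\right),\qquad\text{where }T_k=\E^{(k)}\frac{g^2}{h^2}.
$$
Consequently, $I_k\geq a_{n-d}$ for every $k$, and
\begin{equation}\label{EQU product}
\log\frac1{a_{n-d}}\geq\sum_{k=d+2}^n\frac{k-1-d}{k-1}\,T_k.
\end{equation}

Fix $k$ with $n^{2\eps}\leq k\leq n$ and let $\rho=(1-2\eps)r$. Let $F$ be a face of dimension $n-k$. If $u_i$ is the normal of a facet containing $F$, then $\skp{o_F,u_i}=h_P(u_i)>0$, so the angle between $o_F$ and $u_i$ is acute. We call $F$ \emph{good} if the tangents of all these angles are at least $\rho$, and \emph{bad} otherwise.

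Put $e=o_F/|o_F|$ and parametrize $C_F\cap S^{n-1}$ by $u=(e+z)/\sqrt{1+|z|^2}$ with $z\perp e$. Then $z$ ranges over a $(k-1)$-dimensional polytope $Z$, and the norms of its vertices are the tangents just mentioned. Moreover,
$$
d\HH^{k-1}(u)=\frac{dz}{(1+|z|^2)^{k/2}},\qquad h=\frac{|o_F|}{\sqrt{1+|z|^2}},\qquad\frac gh=|z|.
$$
Hence, conditionally on $F$, the density of $z$ under $\Pro^{(k)}$ is proportional to $(1+|z|^2)^{-(k-d/2)}$. By Lemma \ref{LEM inertia},
\begin{equation}\label{EQU Tk}
T_k\geq\Pro^{(k)}\{F\text{ is good}\}\,\frac{(1-2\eps)^2r^2}{(k+1)(1+C_0r^2)}.
\end{equation}

Let us show that most faces are good. By Jensen's inequality and \eqref{EQU assumption},
$$
(k-d)\,\E^{(k)}\log\frac1h\leq\log\E^{(k)}h^{-(k-d)}=\log\frac{a_{n-k}}{I_k}\leq r^2\log n.
$$
Since $1-h\leq\log(1/h)$, Markov's inequality yields
\begin{equation}\label{EQU h close}
\Pro^{(k)}\left\{1-h>\tfrac12\eps^2r^2\right\}\leq\frac{2\log n}{\eps^2(k-d)}.
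\end{equation}
Suppose now that $F$ is bad and $1-h\leq\frac12\eps^2r^2$. As $h\leq|o_F|\leq|p|\leq1$, we have
$$
|p-o_F|^2=|p|^2-|o_F|^2\leq2(1-h),\qquad|u-o_F|^2=1-2h+|o_F|^2\leq2(1-h).
$$
So both $p$ and $u$ are within distance $\eps r$ of $o_F$, which in turn is within distance $\rho$ of a line $\R u_i$. Therefore $[p,u]$ is contained in
$$
D=\bigcup_i\{y\in B_2^n:\dist(y,\R u_i)\leq(1-\eps)r\},
$$
where the union runs over all the facet normals. Using $2\kappa_{n-1}\leq n\kappa_n$ and $Nr^{n-1}=1$,
$$
|D|\leq2N\kappa_{n-1}\big((1-\eps)r\big)^{n-1}\leq n(1-\eps)^{n-1}\kappa_n.
$$
By \eqref{EQU assumption}, $\Pro^{(k)}\leq n\,\Theta_k$. Thus, Lemma \ref{LEM spread} and \eqref{EQU h close} give
$$
\Pro^{(k)}\{F\text{ is bad}\}\leq\frac{2\log n}{\eps^2(k-d)}+n^2(n+1)(1-\eps)^{n-1}\leq\eps
$$
for $n\geq n_0(\eps)$. Increasing $n_0(\eps)$, we also have $\frac{k-1-d}{k-1}\geq1-\eps$ for all $k\geq n^{2\eps}$, and
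$$
\sum_{n^{2\eps}\leq k\leq n}\frac1{k+1}\geq(1-3\eps)\log n.
$$
We insert \eqref{EQU Tk} in \eqref{EQU product} and conclude, because $(1-\eps)^2(1-2\eps)^2(1-3\eps)\geq1-9\eps$.
\end{proof}

We turn to the construction. Put $A_n=(2n\vartheta_n)^{1/(n-1)}$ and observe that $A_n\to1$.

\begin{prop}\label{PRO upper}
If $s=A_nr<1$, there exists a polytope $P\subseteq B_2^n$ with at most $N$ facets and with the origin in its interior such that
$$
\int_{S^{n-1}}\|\theta\|_P\,d\sigma(\theta)\leq1+\frac{s^2}{1-s^2}\cdot\frac{1+\log\vartheta_n}{n-1}.
$$
\end{prop}

\begin{proof}
Let $u_i$ be the centers of the caps given by Theorem \ref{THM BW}. By \eqref{EQU caps} there are at most $2n\vartheta_ns^{-(n-1)}=N$ of them. Define
$$
P=\{x\in\R^n:\skp{x,u_i}\leq\sqrt{1-s^2}\text{ for every }i\}.
$$
Let $\xi(\theta)\leq s$ be the sine of the angle between $\theta$ and the closest $u_i$. Then $\|\theta\|_P^2=(1-\xi^2)/(1-s^2)\geq1$, so $P\subseteq B_2^n$, and
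$$
\|\theta\|_P\leq1+\frac{s^2-\xi^2}{2(1-s^2)}\leq1+\frac{s^2}{1-s^2}\log\frac s\xi.
$$
By the union bound and \eqref{EQU caps}, for every $t>0$,
$$
\sigma\{\log(s/\xi)>t\}\leq\min\{1,\vartheta_ne^{-(n-1)t}\}.
$$
The integral of the right-hand side over $t>0$ is $(1+\log\vartheta_n)/(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM sharp}]
Under our hypotheses $r\to0$. As $\eps$ is arbitrary in Proposition \ref{PRO lower}, we get $\log(1/v_j)\geq(1-o(1))r^2\log n$. On the other hand, $s=(1+o(1))r$ and $\log\vartheta_n=(1+o(1))\log n$. Hence the polytope in Proposition \ref{PRO upper} satisfies
\begin{equation}\label{EQU M upper}
\int_{S^{n-1}}\|\theta\|_P\,d\sigma(\theta)\leq1+(1+o(1))\frac{r^2\log n}{n},
\end{equation}
and \eqref{EQU Alexandrov} gives $\log(1/a_j)\leq(1+o(1))r^2\log n$.
\end{proof}

We can now count the facets that are needed to fill a given part of the ball.

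\begin{cor}
Let $N(n,\eps)$ be the least number of facets of a polytope $P\subseteq B_2^n$ with $|P|\geq(1-\eps)|B_2^n|$. Then, as $n\to\infty$ and uniformly in $0<\eps\leq\frac12$,
$$
N(n,\eps)^{\frac2{n-1}}=(1+o(1))\frac{\log n}{\log\frac1{1-\eps}}.
$$
\end{cor}

\begin{proof}
Take any sequence $\eps=\eps(n)\in(0,\frac12]$ and fix $0<\delta<1$. Let $N_\pm$ be the integer part of
$$
\left((1\pm\delta)\frac{\log n}{\log\frac1{1-\eps}}\right)^{\frac{n-1}2}.
$$
Since $N_\pm^{1/n}\to\infty$, Theorem \ref{THM sharp} gives $v_n(n,N_-)<1-\eps<v_n(n,N_+)$ for large $n$. Thus $N_-<N(n,\eps)\leq N_+$.
\end{proof}

By polarity we also solve the corresponding problem for circumscribed polytopes.

\begin{cor}
If $n\to\infty$ and $N^{1/n}\to\infty$, then the infimum of $w(Q)-1$ over all polytopes $Q\supseteq B_2^n$ with at most $N$ vertices is
$$
(1+o(1))\frac{\log n}{n}\,N^{-\frac2{n-1}}.
$$
\end{cor}

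\begin{proof}
The polar $P$ of such a polytope is contained in $B_2^n$ and has at most $N$ facets, and $w(Q)=\int\|\theta\|_P\,d\sigma$. By \eqref{EQU Alexandrov}, $w(Q)\geq v_n(n,N)^{-1/n}$, and Theorem \ref{THM sharp} gives the lower bound. The upper bound is \eqref{EQU M upper}.
\end{proof}

\section{Estimates for all the intrinsic volumes}\label{SEC intrinsic}

Here we prove Theorem \ref{THM intrinsic}. When $N$ is subexponential, the direction of a typical point is far from every single facet normal, and one has to use several normals at once. We will show that a narrow cone lies close to the subspaces spanned by a few of its generators.

Let $u_1,\dots,u_k$ be a basis of $\R^k$ and let $\mathcal C$ be the cone that it generates. For $x=\sum_i\lambda_iu_i$ we write $y_i=\lambda_iu_i$ and
$$
M(x)=\sum_{i=1}^ky_i\otimes y_i,\qquad\tau(x)=M(x)(\mathrm{Id}+M(x))^{-1}.
$$
In the interior of $\mathcal C$, the matrix $\tau$ is the inverse of the Hessian of $\frac12|x|^2-\sum_i\log\lambda_i$, which is familiar from interior point methods. The next lemma is proved with the Cram\'er--Rao argument and Bochner's identity.

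\begin{lem}\label{LEM variance}
Let $X$ be a standard Gaussian vector in $\R^k$ conditioned to lie in $\mathcal C$. Then $\E\skp{\tau(X)v,v}\leq4\,\E\skp{X,v}^2$ for every $v\in\R^k$.
\end{lem}

\begin{proof}
The field $W(x)=\tau(x)v$ is smooth on $\R^k$, and its derivatives have polynomial growth. On the facet $\{\lambda_i=0\}$ of $\mathcal C$ it takes values in the range of $M$, hence in the span of that facet. So $W$ is tangent to the facets of $\mathcal C$, and the same is true of $(DW)W$, because the facets are flat. For a field $Y$ write $\delta Y=\skp{x,Y}-\dv Y$. If $Y$ is one of these two fields, integration by parts produces no boundary terms and gives
\begin{equation}\label{EQU ibp}
\E[f\,\delta Y]=\E\skp{\nabla f,Y}
\end{equation}
for every smooth $f$ which, together with its gradient, has polynomial growth. By direct differentiation,
$$
\skp{\nabla\delta W,W}=\delta\big((DW)W\big)+|W|^2+\tr\big((DW)^2\big).
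$$
Using \eqref{EQU ibp} first with $f=\delta W$, $Y=W$, and then with $f=1$, $Y=(DW)W$, we obtain
$$
\E(\delta W)^2=\E|W|^2+\E\tr\big((DW)^2\big).
$$

In the interior of $\mathcal C$ let $z_1,\dots,z_k$ be the basis dual to $y_1,\dots,y_k$. Then $\tau^{-1}=\mathrm{Id}+\sum_iz_i\otimes z_i$, and the derivative of $z_i$ in a direction $\theta$ is $-\skp{z_i,\theta}z_i$. Hence
$$
(DW)\theta=2\sum_ib_i\skp{z_i,\theta}\,\tau z_i,\qquad\text{where }b_i=\skp{\tau z_i,v}.
$$
The matrix $\Pi=(\skp{\tau z_i,z_l})_{i,l}$ has the same eigenvalues as $\tau^{1/2}(\tau^{-1}-\mathrm{Id})\tau^{1/2}=\mathrm{Id}-\tau$, and these lie in $[0,1]$. In particular, $\sum_l\Pi_{il}^2\leq1$ for every $i$, and
$$
\tr\big((DW)^2\big)=4\sum_{i,l}b_ib_l\Pi_{il}^2\leq4\sum_ib_i^2=4\skp{(\tau-\tau^2)v,v}.
$$
Since $|W|^2=\skp{\tau^2v,v}$, we deduce that $\E(\delta W)^2\leq4\,\E\skp{\tau v,v}$. Finally, by \eqref{EQU ibp} and the Cauchy--Schwarz inequality,
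$$
\E\skp{\tau v,v}=\E[\skp{X,v}\,\delta W]\leq2\big(\E\skp{X,v}^2\big)^{1/2}\big(\E\skp{\tau v,v}\big)^{1/2}.\qedhere
$$
\end{proof}

For $S\subseteq\{1,\dots,k\}$ let $E_S$ be the span of $\{u_i:i\in S\}$. The following lemma uses the volume sampling of Deshpande, Rademacher, Vempala and Wang \cite{DRVW}, together with an estimate for symmetric functions due to Guruswami and Sinop \cite{GS}.

\begin{lem}\label{LEM sparse}
Let $1\leq m<k$, let $x$ be an interior point of $\mathcal C$, and put $\zeta(x)=\tr\tau(x)-\|\tau(x)\|_{\mathrm{op}}$. If $\zeta(x)\leq m/4$, then there exists a set $S$ of cardinality $m$ such that $\dist(x,E_S)^2\leq4k\zeta(x)/m$.
\end{lem}

\begin{proof}
Let $\mu_1\geq\dots\geq\mu_k>0$ be the eigenvalues of $M=M(x)$, with orthonormal eigenvectors $w_i$, so that $\zeta=\sum_{i\geq2}\mu_i/(1+\mu_i)$. We denote by $e_l(M)$ the $l$-th elementary symmetric function of the eigenvalues, and by $e_l^{(i)}(M)$ the same function with $\mu_i$ omitted. Let $\Gamma_S$ be the Gram determinant of $(y_i)_{i\in S}$. If $x$ is added to these vectors, the Gram determinant becomes $\Gamma_S\dist(x,E_S)^2$. By the Cauchy--Binet formula, $\sum_{|S|=m}\Gamma_S=e_m(M)$ and
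$$
\sum_{|S|=m}\Gamma_S\dist(x,E_S)^2=e_{m+1}(M+x\otimes x)-e_{m+1}(M)=\sum_i\skp{x,w_i}^2e_m^{(i)}(M).
$$
The last equality follows by expanding $\det(\mathrm{Id}+tM+t\,x\otimes x)$ in powers of $t$. Now $\mu_ie_m^{(i)}(M)\leq e_{m+1}(M)$, and $\sum_i\skp{x,w_i}^2/\mu_i=\skp{M^{-1}x,x}=k$ because $x=\sum_iy_i$. Therefore
$$
\min_{|S|=m}\dist(x,E_S)^2\leq k\,\frac{e_{m+1}(M)}{e_m(M)}.
$$
Let $q=\max\{1,\#\{i:\mu_i>1\}\}$. Then $q-1\leq2\zeta\leq m/2$ and $\sum_{i>q}\mu_i\leq2\zeta$. Every set of $m+1$ indices contains at least $m+1-q\geq m/2$ indices bigger than $q$. Thus $\frac m2e_{m+1}(M)\leq2\zeta\,e_m(M)$, and the lemma follows.
\end{proof}

\begin{prop}\label{PRO cone}
Let $\mathcal C\subseteq\R^n$ be a $k$-dimensional pointed polyhedral cone, let $U$ be uniformly distributed on $\mathcal C\cap S^{n-1}$, and let $m\geq1$ be an integer. Denote by $\Delta(u)$ the distance from $u$ to the union of the subspaces spanned by at most $m$ extreme rays of $\mathcal C$. Then, for every $p\in\R^n$,
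$$
\E\,\Delta(U)^2\leq\frac{64k}{m}\,\E|U-p|^2.
$$
\end{prop}

\begin{proof}
We triangulate $\mathcal C$ without new rays and condition on the cell that contains $U$. This reduces the statement to simplicial cones. We may assume that $k>m$, since otherwise $\Delta(U)=0$. Let $X$ be as in Lemma \ref{LEM variance}, in the span of $\mathcal C$. We can take $U=X/|X|$, which is independent of $R=|X|^2/k$. Almost surely,
$$
\min\{R,1\}\,\Delta(U)^2\leq\frac{4\zeta(X)}m.
$$
Indeed, this is a consequence of Lemma \ref{LEM sparse} if $\zeta(X)\leq m/4$, and otherwise the right-hand side exceeds $1$. Since $\min\{R,1\}\geq R-R^2/4$, $\E R=1$ and $\E R^2\leq3$, we get $\E\Delta(U)^2\leq16\,\E\zeta(X)/m$.

Let $\pi$ be the orthogonal projection onto a $(k-1)$-dimensional subspace of the span of $\mathcal C$ that is orthogonal to $p$. Then $\zeta\leq\tr(\pi\tau)$. Summing Lemma \ref{LEM variance} over an orthonormal basis of this subspace,
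$$
\E\zeta(X)\leq4\,\E|\pi X|^2=4k\,\E|\pi(U-p)|^2\leq4k\,\E|U-p|^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM intrinsic}]
Let $P\subseteq B_2^n$ have at most $N$ facets. Put
$$
L=\log\frac{eN}n,\qquad m=\max\left\{1,\left\lfloor\frac n{2L}\right\rfloor\right\},\qquad\eta=c_0r,\qquad c_0=10^{-4}.
$$
Then $m\leq n/2$ and $n/(4\ell)\leq m\leq n/\ell$. We will show that
\begin{equation}\label{EQU harmonic}
\log\frac1{a_j}\geq\frac{\eta^2}{256}\sum_{k=n-j+1}^n\frac m{m+k}.
\end{equation}
This implies the theorem, because the sum is at least $m\log\big(1+\frac j{n-j+m+1}\big)$ and $m+1\leq2n/\ell$. Inequality \eqref{EQU harmonic} is clear if $a_j<2^{-n}$, so we assume that $a_j\geq2^{-n}$.

Let $\Pro_k=\Theta_k/a_{n-k}$, with expectation $\E_k$. As $|p|\leq1$, we have $h\leq1-\frac12|p-u|^2$, and \eqref{EQU Minkowski} gives
\begin{equation}\label{EQU ratio}
\frac{a_{n-k+1}}{a_{n-k}}\leq1-\frac12\E_k|p-u|^2.
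\end{equation}
In particular, the numbers $a_i$ decrease with $i$, and $a_{n-k}\geq2^{-n}$ for $k\geq n-j+1$. Fix such a $k$.

We can choose at most $\binom Nm$ subspaces of dimension $m$ in such a way that any $m$ facet normals lie in one of them. Let $D$ be the set of points of $B_2^n$ within distance $2\eta$ of their union. We claim that
$$
\binom Nm(2\eta)^{n-m}\leq e^n(2c_0)^{n/2}.
$$
For $m=1$ the left-hand side equals $(2c_0)^{n-1}$. For $m\geq2$ we have $mL\leq n/2$, and so $\log\binom Nm\leq mL+m\log(n/m)\leq n$. This proves the claim. Since $B_2^m\times B_2^{n-m}\subseteq\sqrt2B_2^n$, it follows that
$$
|D|\leq\binom Nm\kappa_m\kappa_{n-m}(2\eta)^{n-m}\leq(2e\sqrt{c_0})^n\kappa_n.
$$
Define $\Delta(u)$ as in Proposition \ref{PRO cone}, for the cone $C_F$. If $|p-u|\leq\eta$ and $\Delta(u)\leq\eta$, then $[p,u]\subseteq D$. By Lemma \ref{LEM spread}, the $\Pro_k$-probability of this event is at most
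$$
2^n(n+1)(2e\sqrt{c_0})^n\leq(8e\sqrt{c_0})^n\leq\frac12.
$$
Given $F$ and $p$, the vector $u$ is uniformly distributed on $C_F\cap S^{n-1}$. Hence, by Markov's inequality and Proposition \ref{PRO cone},
$$
\frac{\eta^2}2\leq\E_k|p-u|^2+\E_k\Delta(u)^2\leq\left(1+\frac{64k}m\right)\E_k|p-u|^2.
$$
Thus $\E_k|p-u|^2\geq\frac{\eta^2m}{128(m+k)}$. Multiplying the inequalities \eqref{EQU ratio} for $n-j+1\leq k\leq n$ we obtain \eqref{EQU harmonic}.
\end{proof}

\begin{remark}
For $j=1$, Theorem \ref{THM intrinsic} removes the square from the second estimate in \eqref{EQU Milo}, as was conjectured in \cite{Mi}. This case involves only the vertices of $P$. The additional logarithm in Theorems \ref{THM sharp} and \ref{THM order} comes from the faces of codimension $o(n)$.
\end{remark}

\section{Polytopes with few facets}\label{SEC few}

To complete the proof of Theorem \ref{THM order} we need examples with a subexponential number of facets. They are obtained by the standard device of taking Cartesian products of polytopes of smaller dimension.

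\begin{proof}[Proof of Theorem \ref{THM order}]
If $j\in\{n-1,n\}$, then $j\geq n/2$ and $n-j+2n/\ell\leq3n/\ell$. By Theorem \ref{THM intrinsic},
$$
\frac1j\log\frac1{v_j(n,N)}\geq c\,\frac{r^2}\ell\log\left(1+\frac\ell6\right)\geq c'\,\frac{\log(2\ell)}\ell\,r^2.
$$
The last quantity is bounded by an absolute constant, so the lower bound follows.

By \eqref{EQU Alexandrov}, it is enough to prove the upper bound for $j=n$. Let $A=\sup_{n\geq2}A_n$, which is an absolute constant with $\log(2A)\geq2$. If $N\geq(2A)^{n-1}$, then $\ell=n$ and $A_nr\leq\frac12$. Proposition \ref{PRO upper} and \eqref{EQU Alexandrov} give a polytope with
$$
a_n^{-1/n}\leq1+C\,\frac{\log n}n\,r^2,
$$
as required. In particular, in every dimension $d\geq2$ there exists a polytope $P_d\subseteq B_2^d$ with at most $(2A)^d$ facets and $|P_d|\geq d^{-C}\kappa_d$.

Suppose now that $N<(2A)^{n-1}$, so that $r\geq1/(2A)$. Put
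$$
b=\left\lfloor\frac{\log(N/n)}{2\log(2A)}\right\rfloor.
$$
If $b\leq1$, then $\ell$ is bounded by an absolute constant and the upper bound is trivial. Otherwise $c\ell\leq b\leq\ell\leq n$, and we can write $n=n_1+\dots+n_q$ with $b\leq n_i<2b$ and $q\leq n/b$. The polytope
$$
P=\prod_{i=1}^q\sqrt{\frac{n_i}n}\,P_{n_i}
$$
is contained in $B_2^n$ and has at most $q(2A)^{2b}\leq N$ facets. By Stirling's formula, for $d\geq2$,
$$
\frac{(2\pi e)^{d/2}}{2\sqrt d}\leq d^{d/2}\kappa_d\leq(2\pi e)^{d/2}.
$$
Therefore
$$
\frac{|P|}{\kappa_n}\geq\frac{1}{n^{n/2}\kappa_n}\prod_{i=1}^qn_i^{-C}\,n_i^{n_i/2}\kappa_{n_i}\geq(2b)^{-C'n/b}.
$$
Hence $1-a_n^{1/n}\leq C'\log(2b)/b\leq C''r^2\log(2\ell)/\ell$.
\end{proof}

\begin{remark}
The same examples and \eqref{EQU Alexandrov} show that, for fixed $\alpha>0$, Theorem \ref{THM order} holds for all $j\geq n/2$ with $n-j\leq n\ell^{-\alpha}$, with constants depending on $\alpha$. We do not claim that Theorem \ref{THM intrinsic} is sharp for the remaining values of $j$, and we have not determined the leading constant in Theorem \ref{THM order} when $N^{1/n}$ stays bounded.
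\end{remark}

\end{document}
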